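\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{assump}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal couplings and mixing rates for potentials of non-summable variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$g$-measure, chains of infinite order, coupling, Hellinger distance, Gaussian concentration}

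\begin{document}

\begin{abstract}
We determine how fast a chain of infinite order forgets its past when its variations are bounded by a regular sequence $v_k=o(k^{-1/2})$. We construct one coupling of two chains that controls the probability of disagreement on all time intervals at once, and we give examples showing that the bound is optimal on every interval, up to the values of two constants. For variations of order $k^{-(1+\delta)/2}$, the relaxation rate and the correlations are $O(n^{-(1+\delta)/2})$ and the mixing rate is $O(n^{-\delta/2})$, for every $\delta>0$. This removes the restriction on block sizes from the coupling inequality of Gallesco and Takahashi. As an application, we show that $\sum_k v_k/\sqrt k<\infty$ is the exact condition on $v$ for Gaussian concentration.
\end{abstract}

\maketitle

\section{Introduction}

Fix a countable alphabet $A$ and a normalized potential $\phi$, so that $e^{\phi(ax)}$ is the probability that the past $x$ is followed by the symbol $a$. Write $\mu^x$ for the law of the resulting chain $(\eta_n)$ when its past up to time $0$ is $x$. The loss of memory of the chain is measured by the relaxation rate and the mixing rate,
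\[
L(n)=\sup_{x,y}\dtv\big(\mu^x[\eta_n\in\cdot\,],\mu^y[\eta_n\in\cdot\,]\big),
\]
\[
M(n)=\sup_{x,y}\dtv\big(\mu^x[(\eta_j)_{j\ge n}\in\cdot\,],\mu^y[(\eta_j)_{j\ge n}\in\cdot\,]\big),
\]
where $\dtv(P,Q)=\sup_F|P[F]-Q[F]|$. For a compatible measure $\tilde\mu$ that is invariant under the shift $T$, it is also measured by the correlations
\[
\rho_{f,\hat f}(n)=\Big|\int f\circ T^n\,\hat f\,d\tilde\mu-\int f\,d\tilde\mu\int\hat f\,d\tilde\mu\Big|.
\]

Suppose that the variations of $\phi$ are of order $k^{-(1+\delta)/2}$. The summable case $\delta>1$ was treated on finite alphabets in \cite{BFG,Pol}. Gallesco and Takahashi \cite{GT} reached all $\delta>0$. Their main theorem gives, for each $\beta\ge1$ with $\beta>1/\delta$, a coupling under which two chains disagree on the block $[\lfloor n^\beta\rfloor,\lfloor(n+1)^\beta\rfloor)$ with probability $O(n^{-(\beta\delta+1)/2})$. They deduce, for all $\delta'<\delta$, that $M(n)=O(n^{-\delta'/2})$ and, when $\delta\le1$, that $L(n)$ and $\rho_{f,\hat f}(n)$ are $O(n^{-\delta'})$. We know of no later improvement of these rates. For slower variations on finite alphabets, the results known to us are qualitative. The invariant measure is unique if the variations are square summable \cite{JO}, if they are $o(k^{-1/2})$ \cite{JOP}, and even if they are eventually below $ck^{-1/2}$ for an explicit constant $c$ \cite{BCJO}. The exponent $1/2$ cannot be lowered \cite{BHS}.

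Theorem \ref{main} covers the whole range $o(k^{-1/2})$ and bounds the probability of disagreement on every interval under a single coupling. Corollary \ref{cor1} removes the condition $\beta>1/\delta$. It gives $L(n)=O(n^{-(1+\delta)/2})$ and $M(n)=O(n^{-\delta/2})$ for all $\delta>0$. Thus the relaxation exponent tends to $1/2$ as $\delta\to0$, whereas the exponent in \cite{GT} tends to $0$. Corollary \ref{cor2} gives $L(n)\le n^{-1/2+o(1)}$ under the condition of \cite{JOP}, without square summability. Theorem \ref{corr} treats correlations. Theorem \ref{lower} shows that Theorem \ref{main} is optimal, including a correction factor that becomes unbounded near the exponent $1/2$. Among the applications, we find the threshold for Gaussian concentration. For positive kernels on finite alphabets, Chazottes, Gallo and Takahashi \cite{CGT} left this threshold undetermined between summable and square summable variations. It lies strictly between the two.

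Coupling blocks and estimating the error by Hellinger integrals is an idea of \cite{JOP}. Restarting after a failure is the basis of the renewal arguments in \cite{BFG,GT}. In those arguments a failed block is lost entirely. Here we also control what happens inside a failed block. We couple recursively along a binary tree, and at each node we make the coupling maximal without increasing any probability of disagreement. This step is a simultaneous form of a familiar fact in optimal transport: for a metric cost, the common mass need not move. We then average over a random tree, which is a weighted randomized search tree in the sense of \cite{SA}. Our lower bounds use majority rules on many scales, as do the examples in \cite{BK,BHS}.

\section{Definitions}

Let $\X=A^{\Z}$ and $\X_-=A^{\{0,-1,\dots\}}$, with their product topologies, and let $\eta_n$ be the coordinates on $\X$. Elements of $\X_-$ are called \emph{pasts}. If a finite word $w$ is observed after the past $x$, the new past is denoted by $wx$. The shift $T$ on $\X_-$ deletes the most recent symbol.

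A measurable $\phi:\X_-\to\R$ is a \emph{normalized potential} if $g(a|x):=e^{\phi(ax)}$ is a probability on $A$ for each $x$. A probability $\mu$ on $\X$ is \emph{compatible} with $\phi$ if, for each $n\ge0$, the conditional law of $\eta_{n+1}$ given $\eta^n_{-\infty}=(\eta_n,\eta_{n-1},\dots)$ is $g(\cdot|\eta^n_{-\infty})$. The compatible measures are the mixtures of the measures $\mu^x$. We write $\mu^x_N$ for the law of $(\eta_1,\dots,\eta_N)$ under $\mu^x$.

For $k\ge0$, write $x\sim_k y$ if the $k$ most recent symbols of $x$ and $y$ coincide. The \emph{Hellinger variation} $h_k\ge0$ and the \emph{$\chi^2$-variation} $\chi_k^2$ of $\phi$ are given by
\[
h_k^2=\sup_{x\sim_k y}\sum_{a\in A}\Big(\sqrt{g(a|x)}-\sqrt{g(a|y)}\Big)^2,\qquad
\chi^2_k=\sup_{x\sim_k y}\sum_{a\in A}\frac{(g(a|x)-g(a|y))^2}{g(a|y)}.
\]
The sequence $(h_k)$ is non-increasing and $h_k^2\le\min\{2,\chi_k^2\}$. By Jensen's inequality, $1-h_0^2/2\ge(1+\chi_0^2)^{-1/2}$, so $h_0<\sqrt2$ whenever $\chi_0^2<\infty$. If $A$ is finite and $\phi$ is continuous, then $g$ is bounded away from zero. In that case $h_0<\sqrt2$, and $h_k$ is comparable to the usual variation $\var_k(\phi)$.

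A positive non-increasing sequence $v=(v_k)_{k\ge1}$ is \emph{admissible} if $\sqrt k\,v_k\to0$ and $k^\alpha v_k$ is non-decreasing for some $\alpha>0$. Intervals are intervals of integers, and $\eta_I=(\eta_i)_{i\in I}$. For a finite or infinite interval $I\subset\N=\{1,2,\dots\}$, put
\[
v(I)=\Big(\sum_{k\in I}v_k^2\Big)^{1/2},\qquad
\Lambda(I)=\sum_{|I|\le k<\min I}\frac{v_k}{\sqrt k},\qquad
\Lambda_n=\Lambda(\{n\})=\sum_{k<n}\frac{v_k}{\sqrt k}.
\]
Note that $\Lambda(I)=0$ if $|I|\ge\min I$. The two coordinate processes of a coupling are denoted by $\hat\eta$ and $\hat\omega$. A coupling of $P$ and $Q$ is \emph{maximal} if its two coordinates differ with probability $\dtv(P,Q)$.

\section{Results}

Our standing hypothesis is the following.

\begin{assump}[$\mathcal H$]
The potential $\phi$ is normalized, $h_0<\sqrt2$, and $h_{k-1}\le v_k$ for all $k\ge1$, where $v$ is admissible.
\end{assump}

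\begin{remark}\label{rem1}
Assumption ($\mathcal A$) of \cite{GT} is $\chi^2_k\le Ck^{-1-\delta}$ for $k\ge1$. The proof there also uses $\chi_0^2<\infty$ (see \cite[Lemma 6]{GT}). On infinite alphabets some condition at $k=0$ is needed, as Markov chains show. These two conditions imply ($\mathcal H$) with $v_k=C'k^{-(1+\delta)/2}$.

More generally, if $h_0<\sqrt2$ and $h_k=o(k^{-1/2})$, then ($\mathcal H$) holds with $\alpha=1$ and
\begin{equation}\label{cesaro}
v_k=\frac1k\Big(1+\sum_{i=0}^{k-1}h_i\Big).
\end{equation}
If $\sum_k h_k/\sqrt k<\infty$, then $h_k=o(k^{-1/2})$ by monotonicity, and the sequence \eqref{cesaro} satisfies $\sum_k v_k/\sqrt k<\infty$.
\end{remark}

We state the main theorem and then two consequences.

\begin{theo}\label{main}
Assume $(\mathcal H)$. There are constants $\lambda$, depending only on $\alpha$, and $K$, depending only on $v$, $\alpha$ and $h_0$, with the following property. Any two measures $\mu,\nu$ compatible with $\phi$ have a coupling $\P$ such that, for every finite or infinite interval $I\subset\N$,
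\begin{equation}\label{mainbound}
\P[\hat\eta_I\ne\hat\omega_I]\le K\,v(I)\,e^{\lambda\Lambda(I)}.
\end{equation}
\end{theo}

\begin{coro}\label{cor1}
Let $\phi$ be normalized, with $h_0<\sqrt2$ and $h_k^2=O(k^{-1-\delta})$ for some $\delta>0$. Any two compatible measures have a coupling $\P$ such that, for all $\beta\ge1$ and $n\ge1$,
\[
\P\big[\hat\eta_j\ne\hat\omega_j\text{ for some }\lfloor n^\beta\rfloor\le j<\lfloor(n+1)^\beta\rfloor\big]\le\frac{C_1}{n^{(\beta\delta+1)/2}},
\]
where $C_1$ depends on $\phi$, $\delta$ and $\beta$. Moreover,
\[
L(n)=O(n^{-(1+\delta)/2}),\qquad M(n)=O(n^{-\delta/2}).
\]
\end{coro}

\begin{coro}\label{cor2}
Under $(\mathcal H)$, for all $n\ge1$,
\[
L(n)\le Kv_ne^{\lambda\Lambda_n},\qquad M(n)\le K\Big(\sum_{k\ge n}v_k^2\Big)^{1/2}.
\]
In particular, if $h_0<\sqrt2$ and $h_k=o(k^{-1/2})$, then $L(n)\le n^{-1/2+o(1)}$.
\end{coro}

We turn to correlations. For $\hat f:\X_-\to\R$, let
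\[
\osc_k(\hat f)=\sup_{x\sim_k y}|\hat f(x)-\hat f(y)|,\qquad
\|\hat f\|_v=\sup_{k\ge1}\frac{\osc_{k-1}(\hat f)}{v_k}.
\]
This seminorm is finite for the bounded functions in the space $V_\phi$ of \cite{GT}. We identify a shift-invariant measure on $\X$ with its marginal on $\X_-$.

\begin{theo}\label{corr}
Assume $(\mathcal H)$ and let $\tilde\mu$ be shift-invariant and compatible with $\phi$. For $f\in L^1(\tilde\mu)$, $\|\hat f\|_v<\infty$ and $n\ge1$,
\[
\rho_{f,\hat f}(n)\le C_2\,v_n\,e^{(\lambda+1)\Lambda_n}\,\|f\|_1\|\hat f\|_v,
\]
where $C_2$ depends only on $K$ and $\alpha$. For $v_k=Ck^{-(1+\delta)/2}$, the rate is $n^{-(1+\delta)/2}$ for every $\delta>0$.
\end{theo}

The next theorem shows that one cannot do better than \eqref{mainbound}, even with a coupling designed for a single interval.

\begin{theo}\label{lower}
Let $v$ be admissible. There is $c>0$ such that the following statements hold.
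\begin{enumerate}
\item[(a)] There are a normalized potential on two symbols, with $\chi^2_{k-1}\le v_k^2$ for all $k\ge1$, and pasts $x,y$ such that, for every interval $I\subset\N$,
\[
\dtv\big(\mu^x[\eta_I\in\cdot\,],\mu^y[\eta_I\in\cdot\,]\big)\ge c\min\{1,v(I)\}.
\]
\item[(b)] There are a normalized potential on a countable alphabet, with $\chi^2_{k-1}\le v_k^2$ for all $k\ge1$, and pasts $x,y$ such that, for every interval $I\subset\N$,
\[
\dtv\big(\mu^x[\eta_I\in\cdot\,],\mu^y[\eta_I\in\cdot\,]\big)\ge c\min\{1,v(I)e^{c\Lambda(I)}\}.
\]
\end{enumerate}
\end{theo}

\begin{remark}
If $\sum_kv_k/\sqrt k<\infty$, the exponential factor in \eqref{mainbound} is bounded. Theorem \ref{main} is then sharp up to a constant factor, already on two symbols. In particular, all three rates in Corollary \ref{cor1} are optimal under the hypotheses of \cite{GT}. If the series diverges, part (b) shows that the exponential factor is needed. We do not determine the best $\lambda$, nor whether (b) can be realized on a finite alphabet in the divergent case.
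\end{remark}

\section{Technical lemmas}

We write $\Delta=2^\alpha$, so that $v_k\le\Delta v_n$ whenever $n\le2k$. The first lemma is the standard Hellinger estimate (cf.\ \cite{JOP}).

\begin{lemma}\label{hell}
Assume $(\mathcal H)$. For $J=[a,b]\subset\N$, $w\in A^{a-1}$ and all pasts $x,y$,
\[
\dtv\big(\mu^{wx}_{|J|},\mu^{wy}_{|J|}\big)\le v(J).
\]
Also, $\sup_{x,y}\dtv(\mu^x_p,\mu^y_p)\le\big(1-(1-h_0^2/2)^{2p}\big)^{1/2}<1$ for every $p\ge1$.
\end{lemma}

\begin{proof}
Let $H=\sum_u(\mu^{wx}_{|J|}(u)\mu^{wy}_{|J|}(u))^{1/2}$. Summing over the symbols of $u$, starting with the most recent one, gives
\[
H\ge\prod_{k\in J}(1-h_{k-1}^2/2)\ge1-v(J)^2/2.
\]
By the Cauchy--Schwarz inequality, the distance is at most $\sqrt{1-H^2}\le\sqrt{2(1-H)}$. Both claims follow.
\end{proof}

\begin{lemma}\label{shortcut}
Let $\pi$ be a coupling of two probabilities $P,Q$ on a countable set. There is a maximal coupling $\pi'$ of $P$ and $Q$ such that $\int d\,d\pi'\le\int d\,d\pi$ for every pseudometric $d$.
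\end{lemma}

\begin{proof}
Let $R=\min\{P,Q\}$ and $\Pi(u,u')=\pi(u,u')/P(u)$ for $P(u)>0$, so that $P\Pi=Q$. Release particles according to the measure $P-R$ and let them move with the kernel $\Pi$. After each move, a particle that has arrived at $u$ continues with probability $R(u)/Q(u)$ and stops otherwise. The measure $m_t$ of the starting points of move number $t+1$ satisfies
\[
m_0=P-R,\qquad m_{t+1}=(m_t\Pi)\,R/Q.
\]
If $\sum_{s\le t}m_s\le P$, then $\sum_{s\le t+1}m_s\le P-R+(P\Pi)R/Q=P$. Hence $\sum_tm_t\le P$, and almost every particle stops.

The measure of the stopping points is $\sum_t(m_t\Pi)(1-R/Q)\le Q-R$. The two sides have the same total mass, so they are equal. Let $\pi'$ be the joint measure of the initial and final positions of the particles, plus the measure $R$ placed on the diagonal. It is a maximal coupling of $P$ and $Q$. The total mass of the moves from $u$ to $u'$ is $\sum_tm_t(u)\Pi(u,u')\le\pi(u,u')$. The triangle inequality along each trajectory gives the claim.
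\end{proof}

For $\lambda,K>0$ and a finite interval $I\subset\N$, define
\begin{equation}\label{defD}
\Psi(I)=Kv(I)e^{\lambda\Lambda(I)},\qquad D(I)=\min\{1,\Psi(I)\}.
\end{equation}
We write $I-k$ for the translate of $I$ by $-k$.

\begin{lemma}\label{calc}
Let $I=[n,m]$. Then
\begin{equation}\label{far}
\Psi(I-k)\le\Big(1+2\Delta\frac kn\Big)\Psi(I)\qquad\text{for }1\le k\le n/2,
\end{equation}
and
\begin{equation}\label{near}
\sum_{n/2<k<n}\frac{v_k^2}{v([k,m])}D(I-k)\le\Delta^4\Big(\frac1K+\frac1\lambda\Big)\Psi(I).
\end{equation}
\end{lemma}

\begin{proof}
For $i\ge n$ we have $v_{i-k}\le(1-k/n)^{-\alpha}v_i$. By convexity, $(1-s)^{-\alpha}\le1+2\Delta s$ on $[0,1/2]$. Since $\Lambda(I-k)\le\Lambda(I)$, this gives \eqref{far}.

For \eqref{near}, put $\ell=\min\{|I|,n\}$ and $t=n-k$. We have $v(I)\ge\sqrt\ell\,v_n/\Delta$, and $v_k\le\Delta v_n$ throughout the sum. There are at most $\ell$ terms with $t<|I|$. Using $D\le1$, their total is at most
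\[
\ell\Delta^2v_n^2/v(I)\le\Delta^4v(I)\le\Delta^4\Psi(I)/K.
\]
Terms with $t\ge|I|$ occur only if $\ell=|I|$. For these, $v([k,m])\ge\sqrt t\,v_n$ and $D(I-k)\le K\sqrt\ell\,v_te^{\lambda S_t}$, where $S_t=\sum_{\ell\le i<t}v_i/\sqrt i$. Their total is therefore at most
\[
K\Delta^2\sqrt\ell\,v_n\sum_{\ell\le t<n}(S_{t+1}-S_t)e^{\lambda S_t}
\le K\Delta^3v(I)\frac{e^{\lambda S_n}}\lambda=\frac{\Delta^3}{\lambda}\Psi(I).\qedhere
\]
\end{proof}

The last lemma is used only in the examples. A \emph{sign} is a variable with values in $\{-1,1\}$. For an odd number of signs, $\Maj$ denotes the sign of their sum.

\begin{lemma}\label{maj}
Let $N\ge3$ be odd, and let $\Phi(m_1,\dots,m_N)$ be the expected majority of independent signs with means $m_1,\dots,m_N$. If $\max_r|m_r|\le N^{-1/2}$, then $\partial\Phi/\partial m_r\ge1/(3\sqrt N)$ for every $r$.
\end{lemma}

\begin{proof}
The derivative is the probability that the other $N-1$ signs sum to zero. Pair each such configuration with its negative. By the inequality of arithmetic and geometric means, this probability is at least
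\[
\binom{N-1}{(N-1)/2}2^{-(N-1)}\prod_{r'\ne r}\sqrt{1-m_{r'}^2}\ \ge\ \frac{(1-1/N)^{(N-1)/2}}{\sqrt{2N}}\ \ge\ \frac{e^{-1/2}}{\sqrt{2N}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

With $D$ as in \eqref{defD} and suitable $\lambda$ and $K$, we prove the following statement by induction on $N$.
\begin{itemize}
\item[$(\mathrm P_N)$] For all pasts $x,y$, the laws $\mu^x_N$ and $\mu^y_N$ have a coupling under which every interval $I\subset[1,N]$ contains a disagreement with probability at most $D(I)$.
\end{itemize}
By projection, $(\mathrm P_N)$ implies $(\mathrm P_{N'})$ for $N'<N$.

\subsection{Coupling inside a block}

\begin{lemma}\label{tree}
Assume $(\mathrm P_{N-1})$. Let $J=[a,b]\subset[1,N]$, $w\in A^{a-1}$ and $x,y\in\X_-$. Regard $\mu^{wx}_{|J|}$ and $\mu^{wy}_{|J|}$ as laws on $A^J$. They have a maximal coupling $\pi$ such that, for every $I=[n,m]\subset J$,
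\begin{equation}\label{treebound}
\pi[\hat\eta_I\ne\hat\omega_I]\le4v(I)+4\sum_{k=a}^{n-1}\frac{v_k^2}{v([k,m])}D(I-k).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a fixed tree.} Consider a binary tree of intervals with root $J$ whose leaves are singletons. Each other node $B=[a',b']$ is split at some $k\in[a',b'-1]$ into a left child $B_k^-=[a',k]$ and a right child $B_k^+=[k+1,b']$. Each $k\in[a,b-1]$ splits exactly one node. Let $B(I)$ be the smallest node containing $I$.

We claim that, for every node $B=[a',b']$ and every $w'\in A^{a'-1}$, the laws $\mu^{w'x}_{|B|}$ and $\mu^{w'y}_{|B|}$ have a maximal coupling $\pi_B^{w'}$ such that, for all intervals $I\subset B$,
\begin{equation}\label{fixedtree}
\pi_B^{w'}[\hat\eta_I\ne\hat\omega_I]\le v(B(I))+\sum_{k\in[a',b'-1]:\ I\subset B_k^+}v(B_k^-)\,D(I-k).
\end{equation}
For a leaf this follows from Lemma \ref{hell}. Suppose that $B$ is split at $k$ and that the claim holds for its children. Draw the two words $(u,u')$ on $B_k^-$ from $\pi^{w'}_{B_k^-}$. If $u=u'$, draw the words on $B_k^+$ from $\pi^{uw'}_{B_k^+}$. If $u\ne u'$, draw them from the coupling that $(\mathrm P_{N-1})$ provides for the pasts $uw'x$ and $u'w'y$.

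This gives a coupling of the required laws. By maximality and Lemma \ref{hell}, the event $u\ne u'$ has probability at most $v(B_k^-)$. So \eqref{fixedtree} holds whenever $I$ lies in one of the children. Now apply Lemma \ref{shortcut}. These bounds are preserved, because disagreement on $I$ defines a pseudometric. The new coupling is maximal, so each remaining interval contains a disagreement with probability at most $v(B)=v(B(I))$. This proves the claim.

\emph{Step 2: a random tree.} Let $\tau_k$, $k\in[a,b-1]$, be independent exponential clocks with rates $v_k^2$. Split each node at the available point with the smallest clock. Let $\pi$ be the average of $\pi_J^w$ over the tree. It is still maximal, and it remains to average \eqref{fixedtree}.

We use the following observation. In a sequence of independent exponential clocks with rates $r_1,r_2,\dots$, the total rate of the initial run of clocks exceeding $t$ has expectation
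\begin{equation}\label{run}
\sum_ir_ie^{-t(r_1+\dots+r_i)}\le\int_0^\infty e^{-ts}\,ds=\frac1t.
\end{equation}

Fix $k\in[a,n-1]$ and put $S=v([k,m-1])^2$. Since $v$ is non-increasing, $S\ge v([k,m])^2/2$. The event $I\subset B_k^+$ means that $\tau_i>\tau_k$ for all $k<i<m$. Given $\tau_k=t$, it is independent of $B_k^-$, which consists of $k$ and the run of clocks exceeding $t$ to the left of $k$. By \eqref{run} and Jensen's inequality, $\E[v(B_k^-)\mid\tau_k=t]\le v_k+t^{-1/2}$. Therefore
\[
\E\big[v(B_k^-);\,I\subset B_k^+\big]\le\int_0^\infty v_k^2e^{-tS}(v_k+t^{-1/2})\,dt
\le(1+\sqrt\pi)\frac{v_k^2}{\sqrt S}\le\frac{4v_k^2}{v([k,m])}.
\]

If $n=m$, then $B(I)=I$. Otherwise let $\tau=\min_{n\le i<m}\tau_i$, which is exponential with rate at most $v(I)^2$. Let $G_-$ and $G_+$ be the total rates of the runs of clocks exceeding $\tau$ that go leftwards from $n-1$ and rightwards from $m$. The right endpoint of $B(I)$ contributes at most $v_m^2$ to $v(B(I))^2$, so
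\[
v(B(I))^2\le v(I)^2+G_-+G_+.
\]
By \eqref{run}, $\E\,v(B(I))\le v(I)+\E\sqrt{2/\tau}\le(1+\sqrt{2\pi})\,v(I)\le4v(I)$.
\end{proof}

\subsection{The induction}

We choose the constants in the following order. Put
\[
\theta=(200\Delta^4)^{-2},\qquad\lambda=1/\theta.
\]
Choose $p$ such that $kv_k^2\le\theta^2$ for all $k\ge p$. By Lemma \ref{hell}, there is $\kappa\in(0,1)$ with $\dtv(\mu_p^x,\mu_p^y)\le1-\kappa$ for all $x,y$. Finally, put
\[
n_0=\lceil p/(\kappa\theta)^2\rceil,\qquad K=\max\{1/\theta,1/v_{n_0}\}.
\]
Then $D(I)=1$ if $\min I\le n_0$, so $(\mathrm P_N)$ holds for $N\le n_0$. Let $N>n_0$, assume $(\mathrm P_{N-1})$, and fix $x,y$.

\emph{The blocks.} Let $U$ be uniform on $[0,1)$. For $k\ge p$ set
\[
V(k)=\frac1\theta\sum_{p<i\le k}v_i^2,\qquad q(k)=\lfloor U+V(k)\rfloor.
\]
The increments of $q$ are $0$ or $1$. Call $k>p$ a \emph{cut} if $q(k)>q(k-1)$. This happens with probability $v_k^2/\theta$, and $k$ is then cut number $q(k)$. Divide $[1,N]$ into blocks that end at $p$, at the cuts, and at $N$. A block $J=[a,b]$ other than the first has no cut in $[a,b-1]$, so
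\begin{equation}\label{blockmass}
v(J)^2\le\theta+v_b^2\le2\theta\le1/4.
\end{equation}
Since $V(n-1)-V(k)\le\theta\log(n/k)$, we also have
\begin{equation}\label{Vbound}
|q(k)-V(k)|<1,\qquad 2^{V(n-1)-V(k)}\le\sqrt{n/k}\qquad(p\le k<n).
\end{equation}

\emph{The coupling.} Given $U$, couple the first block maximally. Using extra randomness, declare a \emph{success} on an event of probability exactly $\kappa$ on which the two words agree. As long as all blocks have been successes, couple the next block by Lemma \ref{tree}. By Lemma \ref{hell} and \eqref{blockmass}, the two words agree with conditional probability at least $1/2$. Declare a success on an event of conditional probability exactly $1/2$ on which they agree. If the first failure occurs in a block ending at $k<N$, couple all the remaining $N-k$ symbols by $(\mathrm P_{N-1})$. At every stage each chain is extended with its correct conditional law. Averaging over $U$, we obtain a coupling $\P$ of $\mu_N^x$ and $\mu_N^y$.

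\emph{The estimate.} Let $I=[n,m]\subset[1,N]$. We may assume $D(I)<1$. Then
\[
n>n_0\ge2p,\qquad D(I)=\Psi(I),\qquad v(I)\le\theta D(I)\le\theta.
\]
Let $J=[a,b]$ be the block containing $n$. Let $Z$ be the right side of \eqref{treebound} if $I\subset J$, and let $Z=1$ otherwise. Decomposing according to the first failure before $J$, if there is one, we get
\[
\P[\hat\eta_I\ne\hat\omega_I\mid U]\le(1-\kappa)D(I-p)+\kappa\sum_{\text{cuts }k<n}2^{-q(k)}D(I-k)+\kappa2^{-q(n-1)}Z.
\]
The coefficients on the right sum to one. Subtract $D(I)$, average over $U$ and use \eqref{Vbound}. With $r_k=(D(I-k)-D(I))^+$, this gives
\begin{equation}\label{balance}
\frac{2^{V(n-1)}}\kappa\Big(\P[\hat\eta_I\ne\hat\omega_I]-D(I)\Big)
\le\frac{r_p}\kappa\sqrt{\frac np}+2\sum_{p<k<n}\frac{v_k^2}\theta\sqrt{\frac nk}\,r_k+2\E Z-\frac{D(I)}2.
\end{equation}
We show that the right side is negative.

By \eqref{far}, $r_k\le2\Delta(k/n)D(I)$ for $k\le n/2$. By the choice of $n_0$, the first term is thus at most $2\Delta\theta D(I)$. The part of the second term with $k\le n/2$ is at most
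\[
4\Delta\theta D(I)\sum_{k\le n}(kn)^{-1/2}\le8\Delta\theta D(I).
\]
For $n/2<k<n$ we have $v([k,m])^2\le v(I)^2+\theta^2\sum_{n/2<i<n}1/i\le2\theta^2$. By \eqref{near}, the rest of the second term is at most
\[
4\sum_{n/2<k<n}\frac{v_k^2}{v([k,m])}D(I-k)\le8\Delta^4\theta D(I).
\]

It remains to bound $\E Z$. The event $I\not\subset J$ requires a cut in $I$, so its probability is at most $v(I)^2/\theta\le\theta D(I)$. Suppose now that $I\subset J$. In \eqref{treebound}, the first term is at most $4\theta D(I)$. The terms with $k>n/2$ contribute at most $8\Delta^4\theta D(I)$, as above. For $k\le n/2$ we have $D(I-k)\le2\Delta D(I)$ by \eqref{far}, while
\[
\sum_{k=a}^{n-1}\frac{v_k^2}{v([k,m])}\le2\sum_{k=a}^{n-1}\big(v([k,m])-v([k+1,m])\big)\le2v(J)\le2\sqrt{2\theta}.
\]
Hence $\E Z\le(5\theta+8\Delta^4\theta+23\Delta\sqrt\theta)D(I)$.

The positive terms on the right of \eqref{balance} therefore add up to at most $90\Delta^4\sqrt\theta\,D(I)<D(I)/2$. This proves $(\mathrm P_N)$.

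\subsection{Passing to the limit}

Fix $N$, and consider the pairs of laws on $A^N$ that have a coupling with the bounds in $(\mathrm P_N)$. They form a convex subset of $\ell^1(A^N)\times\ell^1(A^N)$, which is closed by tightness. It contains all pairs $(\mu_N^x,\mu_N^y)$, and hence all their mixtures. In particular it contains the pair of marginals of $\mu$ and $\nu$ on $[1,N]$. Extend the corresponding coupling to a coupling $\P_N$ of $\mu$ and $\nu$, by drawing the other coordinates from their conditional laws.

The couplings of $\mu$ and $\nu$ form a weakly compact set, so $(\P_N)$ has a limit point $\P$. For finite $I$, the event $\{\hat\eta_I\ne\hat\omega_I\}$ is open and closed, and \eqref{mainbound} follows. For $I=[n,\infty)$, apply \eqref{mainbound} to $[n,m]$ with $m\ge2n$ and let $m\to\infty$. \qed

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}

\subsection{Proof of Corollary \ref{cor1}}
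Take $v_k=Ck^{-(1+\delta)/2}$ with $C$ large. Then $\sum_kv_k/\sqrt k<\infty$, so the right side of \eqref{mainbound} is $O(v(I))$, uniformly in $I$. The block $I=[\lfloor n^\beta\rfloor,\lfloor(n+1)^\beta\rfloor)$ has $O(n^{\beta-1})$ points, whence
\[
v(I)^2=O(n^{\beta-1-\beta(1+\delta)})=O(n^{-1-\beta\delta}).
\]
The bounds on $L(n)$ and $M(n)$ follow from the coupling inequality with $I=\{n\}$ and $I=[n,\infty)$. \qed

\subsection{Proof of Corollary \ref{cor2}}
The same two choices of $I$ give the displayed bounds. For the last claim take $v$ as in \eqref{cesaro}. Then $v_n=o(n^{-1/2})$ and $\Lambda_n=o(\log n)$. \qed

\section{Proof of Theorem \ref{corr}}

Let $F(x)=\int\hat f(\eta^n_{-\infty})\,d\mu^x$. By invariance and compatibility, $\int f\circ T^n\hat f\,d\tilde\mu=\int fF\,d\tilde\mu$ and $\int\hat f\,d\tilde\mu=\int F\,d\tilde\mu$. Hence
\[
\rho_{f,\hat f}(n)\le\|f\|_1\sup_{x,y}|F(x)-F(y)|.
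\]
Couple $\mu^x$ and $\mu^y$ by Theorem \ref{main}. Let $\ell\ge1$ be the smallest integer with $\hat\eta_{n+1-\ell}\ne\hat\omega_{n+1-\ell}$, and put $v_\ell=0$ if there is none. Then $|F(x)-F(y)|\le\|\hat f\|_v\,\E v_\ell$. If $2^j\le n/4$, the interval $[n+1-2^{j+1},n]$ lies to the right of $n/2$. So
\[
\E v_\ell\le v_{\lceil n/4\rceil}+\sum_{1\le2^j\le n/4}v_{2^j}\P[\ell\le2^{j+1}]
\le\Delta^2v_n+\sqrt2K\Delta v_ne^{\lambda\Lambda_n}\sum_{1\le2^j\le n/4}2^{j/2}v_{2^j}.
\]
Since $v$ is non-increasing, the last sum is at most $2\Lambda_n\le2e^{\Lambda_n}$. \qed

\section{Proof of Theorem \ref{lower}}\label{seclower}

In this section $c$ and $C$ are positive constants depending only on $v$, which may change from line to line. Put
\[
\bar v=\sup_k\sqrt k\,v_k,\qquad\gamma=\frac1{8(1+\bar v)}.
\]
The $\chi^2$-divergence between the laws of two signs with means $m$ and $m'$ is $(m-m')^2/(1-m'^2)$. In each example below, the past acts only through the mean of one sign. This mean is at most $\gamma v_1\le1/8$ in absolute value, and its values at pasts $x\sim_{k-1}y$ differ by at most $2\gamma v_k$. Consequently
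\begin{equation}\label{chi}
\chi^2_{k-1}\le\min\{1,v_k^2\}/12.
\end{equation}

\subsection{Proof of part (a)}
Let $A=\{-1,1\}$ and $b_k=\gamma(v_k-v_{k+1})$. Let the conditional mean of $\eta_t$ be $\sum_{k\ge1}b_k\eta_{t-k}$, and take the two constant pasts. It suffices to treat finite $I$ with $v(I)\le1+\bar v$. Indeed, a finite interval with larger $v(I)$ contains an interval $I'$ with $1\le v(I')\le1+\bar v$, and infinite intervals follow by monotonicity.

We construct both chains together. Each site $t\ge1$ independently chooses the parent $t-k$ with probability $b_k$, and no parent with the remaining probability. A site with a parent copies it. A site without a parent receives a fresh fair sign, the same in both chains.

Let $c_t=v_t/v(I)$ for $t\in I$. In the two chains, $\sum_{t\in I}c_t\eta_t$ equals $Y+X$ and $Y-X$. Here $X$ is the total weight of the sites with an ancestor $\le0$, and $Y$ is the contribution of the other sites. Let $F_t$ be the event that $t$ has a parent $\le0$, which has probability $\gamma v_t$. Then
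\[
X\ge X_0:=\sum_{t\in I}c_t\one_{F_t},\qquad\E[X_0\mid F_t]\le1+\gamma v(I)\le2.
\]

Given the parents, the mean of $Y^2$ is at most the sum of $c_rc_{r'}$ over the pairs $r,r'\in I$ whose ancestral lines meet in $\N$. Let $G=\sum_{i\ge0}b^{*i}$ be the renewal sequence of $(b_k)$, so that $\|G\|_1\le2$. Decomposing at the first common site, the lines meet with probability at most $\sum_zG(r-z)G(r'-z)$. Conditioning on $F_t$ can only remove an edge between sites of $\N$. Young's inequality now gives $\E[Y^2\mid F_t]\le\|G\|_1^2\sum_rc_r^2\le4$. By Markov's inequality, $\P[|Y|+X_0\le8\mid F_t]\ge1/2$.

Let $\psi(s)=\max\{-8,\min\{s,8\}\}$. Then
\[
\E[\psi(Y+X)-\psi(Y-X)]\ge2\,\E[X_0;\,|Y|+X_0\le8]\ge\sum_{t\in I}c_t\gamma v_t=\gamma v(I).
\]
The total variation distance is therefore at least $\gamma v(I)/16$. \qed

\subsection{Proof of part (b)}
We build a chain in which each scale amplifies the bias produced by the larger scales. Put
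\begin{equation}\label{defeps}
N_j=3^j\quad(j\ge0),\qquad\eps_j=\gamma(v_{N_{j+1}}-v_{N_{j+2}})\quad(j\ge1).
\end{equation}
Thus $\sum_{i\ge j}\eps_i=\gamma v_{N_{j+1}}$. With $a_j=\sqrt{N_j}\,v_{N_{j+1}}\le\bar v$, we have
\[
\eps_j\sqrt{N_j}=\gamma\Big(a_j-\frac{a_{j+1}}{\sqrt3}\Big),\qquad
\sum_{N_{j+1}\le k<N_{j+2}}\frac{v_k}{\sqrt k}\le2\sqrt3\,a_j.
\]
Each range $[N_j,N_{j+1})$ contributes at most $2\bar v$ to $\sum_k v_k/\sqrt k$. Summing over $j$, we obtain
\begin{equation}\label{abel}
\sum_{i<j\le i'}\eps_j\sqrt{N_j}\ge c\sum_{N_i\le k<N_{i'+3}}\frac{v_k}{\sqrt k}-C\qquad(0\le i\le i').
\end{equation}

\emph{Step 1: the kernel.} The symbol at time $t$ is $(\sigma_t,\zeta_t,\xi_t,\iota_t)$, and its four components are independent given the past. The variable $\zeta_t$ is a fair sign, and $\xi_t$ is uniform on $\{0,1\}$. The variable $\iota_t$ equals $*$ with probability $1/2$, equals $i\ge1$ with probability $\eps_i/2$, and equals $0$ otherwise. Values of probability zero are removed from the alphabet. The sign $\sigma_t$ has conditional mean $\sum_{j\ge1}\eps_js_j(t)$, where we define recursively in $j$
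\[
y_j(t)=\begin{cases}
\sigma_t&\text{if }\xi_{t-N_j}=0\text{ and }\iota_t=*,\\
-s_i(t)&\text{if }\xi_{t-N_j}=0,\ \iota_t=i\in[1,j)\text{ and }s_i(t)\ne0,\\
\zeta_t&\text{otherwise},
\end{cases}
\]
\[
s_j(t)=\xi_{t-N_j}\Maj\big(y_j(r):r\in W_j(t)\big),\qquad W_j(t)=[t-2N_j,t-N_j).
\]
By induction, $y_j(t)$ is a function of the symbols in $[t-N_j,t]$, and $s_j(t)$ is a function of those in $[t-3N_j,t-N_j]$. Since $\sum_{j:\,3N_j\ge k}\eps_j\le\gamma v_k$, the bound \eqref{chi} holds.

The purpose of $y_j$ is to cancel the scales up to $j$. Let $u_j(t)=\sum_{i>j}\eps_is_i(t)$ for $j\ge0$, and note that $|u_j(t)|\le\gamma v_{N_j}\le N_j^{-1/2}$. If $\xi_{t-N_j}=0$, then $s_j(t)=0$. Hence, for $t\ge1$, the conditional mean of $y_j(t)$ given the earlier symbols and the whole sequence $\xi$ is
\begin{equation}\label{ymean}
\tfrac12(1-\xi_{t-N_j})\,u_j(t).
\end{equation}

Let $x^\pm$ be the constant pasts with symbol $(1,\pm1,1,*)$, and let $\E^\pm$ be the corresponding expectations. Under $\mu^{x^\pm}$ we have $y_j(t)=\pm1$ for $t\le0$, and $s_j(t)=\pm1$ for $t\le N_j$. Put
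\[
d_j(t)=\E^+s_j(t)-\E^-s_j(t),\qquad e_j(t)=\E^+u_j(t)-\E^-u_j(t)=\sum_{i>j}\eps_id_i(t).
\]

\emph{Step 2: one scale.} We claim that $d_j(t)\ge0$ for all $t$, and that
\begin{equation}\label{onescale}
d_j(t)\ge\frac1{24\sqrt{N_j}}\sum_{r\in W_j(t)}e_j(r)\qquad\text{if }t>3N_j.
\end{equation}
Fix $j$ and $t$, and condition on $\xi$, which has the same law in both chains. For $i\ge j$ let $R_i=[t-3N_i,t-N_i)$ and $Y_i=(y_i(r))_{r\in R_i}$. If $i'>i$, then $R_{i'}$ precedes $R_i$, and $W_{i'}(r)\subset R_{i'}$ for all $r\in R_i$. So, for $r\in R_i$, the variable $u_i(r)$ is a non-decreasing function of $(Y_{i'})_{i'>i}$, and it is determined before $R_i$ begins. Given $(Y_{i'})_{i'>i}$, the entries of $Y_i$ at positive times are therefore independent, with means \eqref{ymean}. The other entries equal $\pm1$, and for large $i$ there are no entries at positive times.

By downward induction on $i$, we can couple the two families so that $Y_i^+\ge Y_i^-$ entrywise for all $i\ge j$. Since $W_j(t)\subset R_j$, this gives $d_j(t)\ge0$.

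If $t>3N_j$, integrate the bound of Lemma \ref{maj} along the segment joining the two ordered vectors of means. This gives
\[
\E^+[s_j(t)|\xi]-\E^-[s_j(t)|\xi]\ge\frac{\xi_{t-N_j}}{6\sqrt{N_j}}\sum_{r\in W_j(t)}(1-\xi_{r-N_j})\big(\E^+[u_j(r)|\xi]-\E^-[u_j(r)|\xi]\big).
\]
The last bracket depends on $\xi$ only up to time $r-N_{j+1}$. The times $t-N_j$ and $r-N_j$ are distinct, positive and later than $r-N_{j+1}$. Averaging over $\xi$ thus produces a factor $1/4$ and proves \eqref{onescale}.

\emph{Step 3: iteration.} Fix $t>4$ and let $j_*\ge0$ be the largest index with $4N_{j_*}<t$. Put
\[
E_j=\min\{e_j(r):t-3N_j\le r\le t\}.
\]
We have $t\le N_{j_*+3}$, so $d_i(r)=2$ for $i\ge j_*+3$ and $r\le t$. Since $N_{j_*+4}\le21t$, it follows that $E_{j_*}\ge2\gamma v_{N_{j_*+4}}\ge cv_t$.

Let $1\le j\le j_*$ and $r\in[t-N_j,t]$. Then $r>3N_j$ and $W_j(r)\subset[t-3N_j,t]$, so \eqref{onescale} gives
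\begin{equation}\label{dE}
d_j(r)\ge\sqrt{N_j}\,E_j/24.
\end{equation}
As $e_{j-1}=e_j+\eps_jd_j$, we get $E_{j-1}\ge(1+\eps_j\sqrt{N_j}/24)E_j$. Using $\eps_j\sqrt{N_j}\le1$ and \eqref{abel}, we conclude that
\begin{equation}\label{amplified}
E_j\ge c\,v_t\exp\Big(c\sum_{N_j\le k<t}\frac{v_k}{\sqrt k}\Big)\qquad(0\le j\le j_*).
\end{equation}

\emph{Step 4: conclusion.} Let $I=[n,m]$ with $n>4$ and $|I|<n$, so that $m+1<2n$. If $|I|<9$, take $t=m$ and $j=0$. Then $\E^+\sigma_m-\E^-\sigma_m=e_0(m)\ge E_0$. If $|I|\ge9$, take $t=m+1$ and choose $j\ge1$ with $3N_j\le|I|<9N_j$. Then $t>6N_j$, so $j\le j_*$. Moreover $s_j(t)$ is a function of the symbols in $I$, and \eqref{dE} applies with $r=t$.

In both cases, a function of $\eta_I$ bounded by $1$ has expectations under the two chains that differ by at least $\sqrt{N_j}E_j/24$. By \eqref{amplified}, and because $v(I)\le3\Delta\sqrt{N_j}\,v_t$, this is at least $c\,v(I)e^{c\Lambda(I)}$.

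For all other intervals $\Lambda(I)$ is bounded, and the example of part (a) gives the required estimate. Finally, run the two examples independently on the product alphabet. Both lower bounds persist. Since $1+\chi^2$ is multiplicative over products, \eqref{chi} shows that the product kernel satisfies $\chi^2_{k-1}\le v_k^2$. \qed

\section{Applications}

Consider the condition
\begin{equation}\label{dini}
h_0<\sqrt2\qquad\text{and}\qquad\sum_{k\ge1}\frac{h_k}{\sqrt k}<\infty.
\end{equation}
By Remark \ref{rem1} and Theorem \ref{main}, it provides a sequence $(r_k)$ such that any $\mu^x$ and $\mu^y$ have a coupling with
\begin{equation}\label{rk}
\P[\hat\eta_k\ne\hat\omega_k]\le r_k\quad(k\ge1),\qquad\sum_k\frac{r_k}{\sqrt k}<\infty,\qquad\sum_kr_k^2<\infty.
\end{equation}
Indeed, a multiple of the sequence \eqref{cesaro} will do.

\subsection{Functional central limit theorem}

An invariance principle is given in \cite[Proposition 1]{GT} for finite alphabets and $\delta\in(1/2,1]$. For polynomial variations one can also combine the bound on $M(n)$ in \cite{GT} with classical limit theorems for uniformly mixing sequences. The following statement does not require a polynomial rate.

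\begin{prop}\label{fclt}
Assume \eqref{dini}, and let $\tilde\mu$ be shift-invariant and compatible with $\phi$. Let $F:A\to\R$ be bounded, with $\int F(\eta_0)\,d\tilde\mu=0$, and put $S_n=\sum_{i=1}^nF(\eta_i)$. Then $\E S_n^2/n$ has a finite limit $\sigma^2$, and $(S_{\lfloor nt\rfloor}/\sqrt n)_{t\in[0,1]}$ converges in law to $\sigma$ times a standard Brownian motion.
\end{prop}

\begin{proof}
By \cite{PU}, the conclusion holds for every centered, square integrable, stationary ergodic sequence that is adapted to a stationary filtration $(\mathcal F_n)$ and satisfies $\sum_nn^{-3/2}\|\E[S_n|\mathcal F_0]\|_2<\infty$. Theorem \ref{main} shows that $\tilde\mu$ is mixing on cylinders, hence ergodic. By \eqref{rk}, $\|\E[S_n|\eta^0_{-\infty}]\|_\infty\le2\|F\|_\infty\sum_{k\le n}r_k$, so the series converges.
\end{proof}

\subsection{Gaussian concentration}

For $f:A^n\to\R$, let $\delta_if$ be the supremum of the change in $f$ when only the $i$-th coordinate is modified. Gaussian concentration was proved in \cite{CGT} for summable variations. For $\delta\in(1/2,1]$, \cite[Proposition 2]{GT} gives a stretched exponential bound for empirical means. The next result gives the Gaussian bound for all functions with bounded differences, and it includes every $\delta>0$. The proof adapts the dyadic induction used for partial sums in \cite{PU,PUW}.

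\begin{prop}\label{gcb}
Assume \eqref{dini}. There is $C_3>0$ such that, for all compatible $\mu$, all $n\ge1$, all bounded $f:A^n\to\R$ and all $t>0$,
\[
\mu\Big[\Big|f(\eta_1,\dots,\eta_n)-\int f\,d\mu\Big|\ge t\Big]\le2\exp\Big(-\frac{t^2}{C_3\sum_i(\delta_if)^2}\Big).
\]
\end{prop}

\begin{proof}
Let $\|X\|_*$ be the least $s\ge0$ such that $\E e^{z(X-\E X)}\le e^{z^2s^2/2}$ for all real $z$. It is subadditive by H\"older's inequality, and $\|X\|_*\le\|X\|_\infty$ by Hoeffding's lemma. Put $c_i=\delta_if$. For an interval $J\subset[1,n]$, let $\Gamma(J)$ be the supremum of $\|F\|_*$ under $\mu^x_{|J|}$, over all pasts $x$ and all $F:A^J\to\R$ with $\delta_iF\le c_i$. Then $\Gamma(\{i\})\le c_i$.

Split $J$ into a left part $J'$ and a right part $J''$. For $F$ as above and $u\in A^{J'}$, let
\[
F_1(u)=\int F(u,\cdot)\,d\mu^{ux}_{|J''|},\qquad F_0(u)=\int F(u,\cdot)\,d\mu^{x}_{|J''|}.
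\]
We have $\delta_iF_0\le c_i$. By \eqref{rk}, $|F_1-F_0|\le B(J''):=\sum_{i\in J''}c_ir_{i-\max J'}$. Conditioning on the symbols in $J'$ therefore gives
\begin{equation}\label{merge}
\Gamma(J)^2\le\big(\Gamma(J')+B(J'')\big)^2+\Gamma(J'')^2.
\end{equation}

Let $\epsilon_0,\epsilon_1,\dots$ be independent and uniform on $\{0,1\}$. At level $j$, partition $\Z$ into cells of length $2^j$ with left endpoints in $\sum_{i<j}\epsilon_i2^i+2^j\Z$. These partitions are nested, and the rank $o_j(i)$ of $i$ in its cell is uniform on $[1,2^j]$. Let $\Gamma_j^2$ be the sum of $\Gamma(J)^2$ over the non-empty intersections $J$ of these cells with $[1,n]$. Put $R_j=\sum_{k\le2^j}r_k$. By \eqref{merge} and the inequalities of Minkowski and Cauchy--Schwarz,
\[
\Gamma_{j+1}\le\Gamma_j+\Big(R_j\sum_{i=1}^nc_i^2\,r_{o_j(i)}\Big)^{1/2}.
\]
The last term has expectation at most $2^{-j/2}R_j\|c\|_2$. Almost surely, $[1,n]$ eventually lies in one cell. Hence
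\[
\Gamma([1,n])\le\Big(1+\sum_{j\ge0}2^{-j/2}R_j\Big)\|c\|_2\le\Big(1+4\sum_k\frac{r_k}{\sqrt k}\Big)\|c\|_2.
\]

Finally, $|\int f\,d\mu^x-\int f\,d\mu^y|\le\|r\|_2\|c\|_2$ by \eqref{rk}. Conditioning on the past, we get $\|f\|_*^2\le\Gamma([1,n])^2+\|r\|_2^2\|c\|_2^2$ under $\mu$. Chernoff's bound completes the proof.
\end{proof}

The summability condition in \eqref{dini} cannot be weakened, even on two symbols.

\begin{prop}\label{nogcb}
Let $v$ be admissible with $\sum_kv_k/\sqrt k=\infty$. There is a normalized potential on $\{-1,1\}$ with $g\ge1/4$ and $\chi^2_{k-1}\le v_k^2$ that has a unique shift-invariant compatible measure $\tilde\mu$, and for which
\[
\frac1n\mathrm{Var}_{\tilde\mu}(\eta_1+\dots+\eta_n)\longrightarrow\infty.
\]
In particular, the conclusions of Propositions \ref{fclt} and \ref{gcb} fail for $\tilde\mu$.
\end{prop}

\begin{proof}
We use a kernel of Bramson--Kalikow type \cite{BK}. With the notation \eqref{defeps}, let the conditional mean of $\eta_t$ be
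\[
m_t=\sum_{j\ge1}\eps_j\Maj(\eta_{t-1},\dots,\eta_{t-N_j}).
\]
Then $|m_t|\le1/8$ and \eqref{chi} holds. An invariant compatible measure $\tilde\mu$ exists by compactness. By Theorem \ref{main}, the shifts of each $\mu^x$ converge to it on finite windows. So $\tilde\mu$ is unique, and $\E\eta_0=0$ by symmetry.

Realize $\mu^x$ by setting $\eta_t=\sgn(U_t+m_t)$, where the $U_t$ are independent and uniform on the real interval $[-1,1]$. Each $\eta_t$ is a non-decreasing function of $(U_i)$. By Harris's inequality, non-decreasing functions of finitely many symbols are non-negatively correlated under $\mu^x$. The same then holds under $\tilde\mu$.

For odd $N\ge3$ let $Z=\Maj(\sgn U_1,\dots,\sgn U_N)$. By Lemma \ref{maj}, $\E[Z|U_t]=z_N\sgn U_t$ for $t\le N$, with $z_N\ge1/(3\sqrt N)$. Harris's inequality, applied conditionally on $U_t$, gives
\[
\E[\eta_tZ]\ge z_N\E[\eta_t\sgn U_t]=z_N(1-\E|m_t|)\ge z_N/2.
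\]
Hence $\E|\eta_1+\dots+\eta_N|\ge\sqrt N/6$ under every $\mu^x$, and so under $\tilde\mu$. Under $\tilde\mu$, dropping non-negative terms, we obtain
\[
\sum_{k\ge1}\E[\eta_0\eta_{-k}]\ge\sum_{j\ge1}\eps_j\sum_{k=1}^{N_j}\E\big[\Maj(\eta_{-1},\dots,\eta_{-N_j})\,\eta_{-k}\big]\ge\frac16\sum_{j\ge1}\eps_j\sqrt{N_j}.
\]
The last series diverges by \eqref{abel}. The covariances are thus non-negative and not summable, which proves the claim.
\end{proof}

\begin{remark}
On a finite alphabet, variations of order $k^{-1/2}(\log k)^{-s}$ therefore guarantee Gaussian concentration if and only if $s>1$. So summability of the variations is not the sharp condition, and square summability is not sufficient. This settles the question on strongly non-null kernels raised in \cite[Section 3.3]{CGT}. Proposition \ref{nogcb} also gives a chain on a finite alphabet with a unique invariant measure and no Gaussian concentration, as asked for in \cite[Section 3.6]{CGT}.
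\end{remark}

\subsection{Poisson autoregression model}

Let $A=\{0,1,\dots\}$. Given the past, let $\eta_t$ be Poisson with parameter $\exp\{\sum_{i\ge1}\beta_i\min(\eta_{t-i},\gamma_i)\}$, where the $\gamma_i$ are non-negative integers and $\sum_i|\beta_i|\gamma_i<\infty$. The computation in \cite[Section 8.3]{GT} gives
\[
\chi_k^2\le C\Big(\sum_{i>k}|\beta_i|\gamma_i\Big)^2\qquad(k\ge0).
\]
If $|\beta_i|\gamma_i=O(i^{-(3+\delta)/2})$ for some $\delta>0$, Corollary \ref{cor1} yields $L(n)=O(n^{-(1+\delta)/2})$ and $M(n)=O(n^{-\delta/2})$. Condition \eqref{dini} holds as soon as $\sum_i\sqrt i\,|\beta_i|\gamma_i<\infty$, and Propositions \ref{fclt} and \ref{gcb} then apply.

\end{document}
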